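\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{hypothesis*}{Hypothesis}

\newcommand{\Nb}{\mathbb N}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Eg}{\mathbf E}
\newcommand{\veps}{\varepsilon}
\newcommand{\cin}{c^{\rm in}}
\newcommand{\cinn}{c^{{\rm in},n}}

\begin{document}

\title{\Large\bfseries The Becker-D\"oring process: a short proof of pathwise convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hingant and Yvinec proved that the stochastic Becker-D\"oring process converges to
the solution of the Becker-D\"oring equations, in the mass norm and locally
uniformly in time, under one-sided bounds on the increments of the rates. We give a
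short proof of this theorem in full generality. It consists of Doob's inequality
and one Gr\"onwall estimate along each trajectory. It requires no higher moment, no
compactness, no regularization and no uniqueness theorem. We also include a brief
proof of their result on the phase transition of the stationary distribution.

\medskip
\noindent\textbf{Keywords}: Becker-D\"oring; law of large numbers; tail
distribution; non-equilibrium potential.

\noindent\textbf{AMS MSC 2020}: 60J27; 60F25; 82C26.
\end{abstract}

\section{Introduction}

This note is about the large-volume limit of the Becker-D\"oring model, in which a
cluster $C_i$ made of $i$ particles can absorb or release one free particle:
\[
 C_1+C_i \xrightleftharpoons[b_{i+1}]{a_i} C_{i+1}\,,\qquad i\geq 1 .
\]
With $n$ particles in total, these reactions define a finite Markov chain, the
\emph{stochastic Becker-D\"oring} (SBD) process. The law of mass action turns them
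into an infinite differential system, the \emph{deterministic Becker-D\"oring} (DBD)
equations. Both are surveyed in \cite{Survey}. When the rates are unbounded the
vector field is not Lipschitz, so the classical argument of Kurtz
\cite{Kurtz,DarlingNorris} for the limit $n\to\infty$ does not apply. Jeon
\cite{Jeon} obtained limit theorems by tightness, and Sun \cite{Sun} treated bounded
rates. Hingant and Yvinec \cite{HY} proved pathwise convergence in the mass norm,
assuming only that $a_{i+1}-a_i$ and $b_i-b_{i+1}$ are bounded above. Theirs is the
only earlier proof we know at this level of generality.

\medskip

The proof in \cite{HY} compares the tails $\sum_{j\geq i}c_j$ of the two models in
$\ell^1$. This idea, and the summation by parts that goes with it, come from the
uniqueness theorem of Lauren\c{c}ot and Mischler \cite{LM}. We use both. A distance
of the same kind serves for the Marcus-Lushnikov process in \cite{CF}. Most of the
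work in \cite{HY} goes into two further tasks. The first is to control the large
clusters of the process uniformly in $n$. This is done by constructing a
super-linear moment with a De La Vall\'ee Poussin theorem, propagating it, and
estimating the fragmentation flux at large sizes. The second is to smooth the
absolute value and bound the resulting terms in It\^o's formula.

We avoid both tasks. We compare the whole process with the deterministic solution
\emph{cut at a size $N$}. Beyond $N$ the differences of tails are then non-negative,
so their $\ell^1$ norm is a linear function of the state and carries a single
martingale. The large clusters of the process thus become part of the quantity to
which Gr\"onwall's lemma is applied, and the error due to the cut involves the
deterministic solution only. In the finitely many coordinates below $N$ we use the
familiar device of subtracting the noise, which leaves ordinary calculus.

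\medskip

Section~\ref{sec:conv} contains this proof. Section~\ref{sec:phase} is independent
of it and deals with the second theorem of \cite{HY}, on the stationary
distribution. There we keep the plan of \cite{HY}, which goes back to \cite{ACGW}
for finite networks, and only shorten its steps.

\section{Preliminaries and main results}

Let $X$ be the space of real sequences $x=(x_i)_{i\geq1}$ with
$\|x\|:=\sum_i i|x_i|<\infty$, and let $X^+$ be its non-negative cone. Given
non-negative rates, set $J_i(x)=a_ix_1x_i-b_{i+1}x_{i+1}$. The DBD equations are
\begin{equation}\label{eq:BD}
 \frac{dc_1}{dt}=-2J_1(c)-\sum_{i\geq2}J_i(c)\,,\qquad
 \frac{dc_i}{dt}=J_{i-1}(c)-J_i(c)\,,\quad i\geq2 .
\end{equation}
Solutions are understood as in \cite{BCP,HY}: they are locally bounded maps
$c:[0,\infty)\to X^+$, with locally absolutely continuous components, such that
\eqref{eq:BD} holds almost everywhere and
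\begin{equation}\label{eq:int}
 \sum_{i\geq1}\int_0^T\big(a_ic_i+b_{i+1}c_{i+1}\big)\,dt<\infty
 \qquad\text{for all }T>0 .
\end{equation}

\begin{hypothesis*}
 For some $K>0$,
 \begin{equation}\label{eq:hyp}
  a_{i+1}-a_i\leq K\quad(i\geq1),\qquad b_i-b_{i+1}\leq K\quad(i\geq2).
 \end{equation}
\end{hypothesis*}

We enlarge $K$ so that $a_1\leq K$, and then $a_i\leq Ki$ for all $i$. Two classical
facts are taken from Ball, Carr and Penrose. If $a_i=O(i)$, there is a solution for
every initial datum in $X^+$ \cite[Corollary 2.3]{BCP}. Every solution conserves
mass, that is, $\|c(t)\|=\|c(0)\|$ for all $t$ \cite[Corollary 2.6]{BCP}. Under
\eqref{eq:hyp} the solution is unique \cite{LM}, but our proof does not use this.

\medskip

Fix $\rho>0$. For $n\geq1$ we write $h=\rho/n$ throughout, and we let
\[
 \Ec^n_\rho=\big\{x\in X^+ : \|x\|=\rho,\ x_i/h\in\{0,1,2,\dots\}
 \text{ for all } i\big\}.
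\]
This set is finite, and its elements satisfy $x_i=0$ for $i>n$. The SBD process
$c^n$ is the Markov chain on $\Ec^n_\rho$ with generator
\[
 \Ac^n\psi(x)=\frac1h\sum_{i\geq1}\Big(A_i(x)\big[\psi(x+h\Delta_i)-\psi(x)\big]
 +B_{i+1}(x)\big[\psi(x-h\Delta_i)-\psi(x)\big]\Big).
\]
Here $\Delta_i=e_{i+1}-e_i-e_1$, where $(e_i)$ is the canonical basis, and
\[
 A_1(x)=a_1x_1(x_1-h),\qquad A_i(x)=a_ix_1x_i,\qquad B_i(x)=b_ix_i\qquad(i\geq2).
\]
The main result is the following.

\begin{theorem}[{\cite[Theorem 2.1]{HY}}]\label{thm:conv}
 Assume \eqref{eq:hyp}. Let $\cinn\in\Ec^n_\rho$ be deterministic, with
 $\|\cinn-\cin\|\to0$. Let $c^n$ be the SBD process started at $\cinn$, and let $c$
 be the solution of \eqref{eq:BD} started at $\cin$. Then, for every $T>0$,
 \[
  \lim_{n\to\infty}\Eg\sup_{t\in[0,T]}\|c^n(t)-c(t)\|=0 .
 \]
\end{theorem}

For the second result, suppose that all the rates are positive. The chain is then
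irreducible, and we call $\Pi^n$ its invariant law. Put
$Q_i=\prod_{j<i}a_j/b_{j+1}$ and $c^z=(Q_iz^i)_{i\geq1}$, and define
\[
 z_s=\big(\limsup Q_i^{1/i}\big)^{-1},\qquad \rho_s=\sup_{z<z_s}\|c^z\|,\qquad
 \Hc(x|c^z)=\sum_{i\geq1}\Big\{x_i\Big(\ln\frac{x_i}{c^z_i}-1\Big)+c^z_i\Big\},
\]
with $0\ln0=0$. If $0<z_s<\infty$ and $\rho\leq\rho_s$, let $z(\rho)\leq z_s$ be
the solution of $\|c^z\|=\rho$.

\begin{theorem}[{\cite[Theorem 2.2]{HY}}]\label{thm:phase}
 Assume $0<z_s<\infty$, and let $x^n\in\Ec^n_\rho$.
 \begin{enumerate}
  \item If $\rho\leq\rho_s$, $\liminf Q_i^{1/i}>0$ and $\|x^n-x\|\to0$, then
  $-h\ln\Pi^n(x^n)\to\Hc(x|c^{z(\rho)})$.
  \item If $\rho>\rho_s$, $\lim Q_i^{1/i}$ exists and $x^n\to x$ componentwise,
  then $-h\ln\Pi^n(x^n)\to\Hc(x|c^{z_s})$.
 \end{enumerate}
\end{theorem}

\section{Pathwise convergence}\label{sec:conv}

In this section $c^n$, $c$ and $T$ are as in Theorem~\ref{thm:conv}, so that
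$\|c^n(t)\|=\|c(t)\|=\rho$ for all $t$. The tails of $x\in X$ are denoted by
$U_i(x)=\sum_{j\geq i}x_j$. They satisfy $\sum_{i\geq1}U_i(x)=\sum_j jx_j$.

\subsection{Control of the noise}

For $i\geq2$, define $M_i$ (which depends on $n$) by
\begin{equation}\label{eq:M}
 U_i(c^n(t))=U_i(\cinn)+\int_0^tJ_{i-1}(c^n(s))\,ds+M_i(t).
\end{equation}
Note that $M_i=0$ for $i>n+1$. The next lemma is the only probabilistic step.

\begin{lemma}\label{lem:noise}
 There is a constant $C=C(K,\rho,T)$ such that, for every
 $I\subset\{2,3,\dots\}$,
 \[
  \Eg\sup_{t\leq T}\Big|\sum_{i\in I}M_i(t)\Big|\leq \frac{C}{\sqrt n}\,.
 \]
\end{lemma}

\begin{proof}
 For any function $\psi$ on $\Ec^n_\rho$, the process
 $\psi(c^n(t))-\psi(\cinn)-\int_0^t\Ac^n\psi(c^n)\,ds$ is a centered martingale. Its
 variance is the expected sum of the squared jumps of $\psi(c^n)$ up to time $t$. A
 jump $\pm h\Delta_k$ changes $U_{k+1}$ by $\pm h$ and $U_1$ by $\mp h$, and it
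 leaves the other tails unchanged.

 First take $\psi=U_1$. Then $0\leq\psi\leq\rho$ and
 $\Ac^n\psi=\sum_k(B_{k+1}-A_k)$. Since $\sum_kA_k\leq K\rho^2$, we get
 \[
  \Eg\int_0^T\sum_{k\geq1}(A_k+B_{k+1})(c^n)\,ds\leq\Lambda:=\rho+2K\rho^2T .
 \]
 So the expected number of jumps in $[0,T]$ is at most $\Lambda/h$. Next take
 $\psi=\sum_{i\in I}U_i$. Its jumps have size at most $h$, so its martingale has
 variance at most $h\Lambda$ at time $T$. Moreover
 $\Ac^n\psi(x)=\sum_{i\in I}J_{i-1}(x)-\mathbf 1_{2\in I}\,ha_1x_1$, so this
 martingale differs from $\sum_{i\in I}M_i$ by at most $hK\rho T$. Doob's inequality
 gives the bound $2\sqrt{h\Lambda}+hK\rho T$.
\end{proof}

\subsection{Proof of convergence}

Fix $N\geq2$. We introduce the cut solution and the mass it leaves out,
\[
 y=(c_1,\dots,c_N,0,0,\dots),\qquad \tau_N=\sum_{i>N}ic_i\,,
\]
together with
\[
 D_i=U_i(c^n-y),\qquad W=\sum_{i\geq2}|D_i|,\qquad
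 \mu=\sum_{i=2}^N\sup_{t\leq T}|M_i(t)|+\sup_{t\leq T}\Big|\sum_{i>N}M_i(t)\Big| .
\]
We have $D_i=0$ for $i>\max(n,N)$, and $D_i\geq0$ for $i>N$. Conservation of mass
gives $\sum_{i\geq1}D_i=\rho-\|y\|=\tau_N$, and hence
\begin{equation}\label{eq:D1}
 |D_1|\leq W+\tau_N .
\end{equation}

\begin{lemma}\label{lem:gronwall}
 Let $L=K(1+4\rho)$ and $\beta_N=2\max_{2\leq i\leq N}(\rho a_{i-1}+b_i)$. Along
 every trajectory,
 \[
  \sup_{t\leq T}W(t)\leq e^{LT}\Big(\|\cinn-\cin\|+(1+\beta_NT)\mu+\veps_N\Big),
 \]
 where
 \[
  \veps_N=\tau_N(0)+2K\rho\int_0^T\tau_N\,dt
  +N\int_0^T\big(a_Nc_1c_N+b_{N+1}c_{N+1}\big)\,dt .
 \]
\end{lemma}

\begin{proof}
 Summing \eqref{eq:BD} over the sizes from $i$ to $N$, we find
 $\frac d{dt}U_i(y)=J_{i-1}(y)-r_i$ for all $i\geq2$, where $r_i=J_N(c)$ for
 $i\leq N$, $r_{N+1}=a_Nc_1c_N$, and $r_i=0$ for $i>N+1$. In particular
 \begin{equation}\label{eq:r}
  \sum_{i\geq2}|r_i|\leq N\big(a_Nc_1c_N+b_{N+1}c_{N+1}\big).
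 \end{equation}
 By \eqref{eq:M}, the function $F_i=D_i-M_i$ is absolutely continuous, with
 derivative $J_{i-1}(c^n)-J_{i-1}(y)+r_i$. Since $c^n_i-y_i=D_i-D_{i+1}$, this reads
 \begin{equation}\label{eq:F}
  F_i'=c_1^na_{i-1}(D_{i-1}-D_i)+b_i(D_{i+1}-D_i)+a_{i-1}y_{i-1}(D_1-D_2)+r_i .
 \end{equation}
 Consider the finite sum
 \[
  V=\sum_{i=2}^N|F_i|+\sum_{i>N}F_i .
 \]
 As $D_i\geq0$ for $i>N$, we have $V(0)=W(0)$ and $W\leq V+\mu$ on $[0,T]$. Almost
 everywhere, $V'=\sum_{i\geq2}\sigma_iF_i'$, where $\sigma_i$ is the sign of $F_i$
 for $i\leq N$ and $\sigma_i=1$ for $i>N$. In the first case
 $\sigma_iD_i=|F_i|+\sigma_iM_i\geq|D_i|-2|M_i|$, and in the second
 $\sigma_iD_i=|D_i|$. Therefore
 \begin{equation}\label{eq:sign}
  \sigma_i(D_{i\pm1}-D_i)\leq|D_{i\pm1}|-|D_i|+2|M_i|\,\mathbf 1_{i\leq N}\,.
 \end{equation}
 Summation by parts and \eqref{eq:hyp} give
 \begin{align*}
  \sum_{i\geq2}a_{i-1}\big(|D_{i-1}|-|D_i|\big)
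  &=a_1|D_1|+\sum_{i\geq2}(a_i-a_{i-1})|D_i|\leq K\big(|D_1|+W\big),\\
  \sum_{i\geq2}b_i\big(|D_{i+1}|-|D_i|\big)
  &=-b_2|D_2|+\sum_{i\geq3}(b_{i-1}-b_i)|D_i|\leq KW .
 \end{align*}
 Multiply \eqref{eq:F} by $\sigma_i$, sum over $i\geq2$, and apply \eqref{eq:sign}
 and these two bounds. Using $c_1^n\leq\rho$ and $\sum_ia_iy_i\leq K\rho$, and then
 \eqref{eq:D1}, we obtain
 \[
  V'\leq 2K\rho\big(|D_1|+W\big)+KW+\beta_N\mu+\sum_{i\geq2}|r_i|
  \leq LW+2K\rho\,\tau_N+\beta_N\mu+\sum_{i\geq2}|r_i| .
 \]
 Finally $W(0)\leq\|\cinn-y(0)\|\leq\|\cinn-\cin\|+\tau_N(0)$. Integrating and using
 \eqref{eq:r}, we get, for $t\leq T$,
 \[
  W(t)\leq\|\cinn-\cin\|+(1+\beta_NT)\mu+\veps_N+L\int_0^tW\,ds .
 \]
 Since $W\leq2\rho$, Gr\"onwall's lemma applies and proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
 The continuous functions $\tau_N=\rho-\sum_{i\leq N}ic_i$ decrease to $0$, so
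 $\bar\tau_N:=\sup_{t\leq T}\tau_N(t)\to0$ by Dini's theorem. By \eqref{eq:int}, the
 numbers $\int_0^T(a_Nc_1c_N+b_{N+1}c_{N+1})\,dt$ are summable in $N$. Since
 $\sum1/N=\infty$, it follows that $\liminf_N\veps_N=0$.

 Let $1\leq m\leq N$. Because $c^n$ and $c$ have the same mass, we have as in
 Scheff\'e's lemma
 \[
  \|c^n-c\|=2\sum_{i\geq1}i(c_i-c^n_i)^+
  \leq2m\sum_{i\leq m}|D_i-D_{i+1}|+2\tau_m
  \leq4m\,(2W+\tau_N)+2\tau_m\,,
 \]
 where the last step uses \eqref{eq:D1}. Lemma~\ref{lem:noise} gives
 $\Eg\mu\leq CN/\sqrt n$, so Lemma~\ref{lem:gronwall} yields
 \[
  \limsup_{n\to\infty}\Eg\sup_{t\leq T}\|c^n(t)-c(t)\|
  \leq4m\,\big(2e^{LT}\veps_N+\bar\tau_N\big)+2\bar\tau_m .
 \]
 Let $N\to\infty$ along a subsequence on which $\veps_N\to0$, and then let
 $m\to\infty$.
\end{proof}

\section{Phase transition}\label{sec:phase}

We turn to Theorem~\ref{thm:phase}. Let $q=c^{z(\rho)}$ in case 1 and $q=c^{z_s}$ in
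case 2, so that $\|q\|=\min(\rho,\rho_s)$. For $x\in\Ec^n_\rho$, put $k_i=x_i/h$ and
\[
 P^n(x)=\prod_{i\geq1}e^{-q_i/h}\frac{(q_i/h)^{k_i}}{k_i!}\,,\qquad
 Z_n=\sum_{x\in\Ec^n_\rho}P^n(x)\leq1 .
\]
The identity $a_iq_1q_i=b_{i+1}q_{i+1}$ gives
$A_i(x)P^n(x)=B_{i+1}(x+h\Delta_i)P^n(x+h\Delta_i)$ whenever $A_i(x)>0$. Thus
$\Pi^n=P^n/Z_n$.

\begin{lemma}\label{lem:entropy}
 In either case of Theorem~\ref{thm:phase}, $-h\ln P^n(x^n)\to\Hc(x|q)$.
\end{lemma}

\begin{proof}
 Let $k_i=x^n_i/h$, so that $\sum_iik_i=n$. The Stirling bounds
 $(k/e)^k\leq k!\leq e\sqrt k\,(k/e)^k$ for $k\geq1$ show that
 $0\leq\ln k!-k\ln k+k\leq\sqrt k$ for all $k\geq0$. By the Cauchy-Schwarz
 inequality,
 \[
  0\leq-h\ln P^n(x^n)-\Hc(x^n|q)=h\sum_{i\leq n}\big(\ln k_i!-k_i\ln k_i+k_i\big)
  \leq h\sqrt{n(1+\ln n)}\longrightarrow0 .
 \]
 The series $\Hc(x^n|q)$ converges term by term to $\Hc(x|q)$, so it suffices to
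 show that its remainders are small uniformly in $n$. For $s\in[0,\rho]$, Young's
 inequality gives $|s\ln s-s|\leq C_\rho s^{3/4}\leq C_\rho(\sqrt i\,s+i^{-3/2})$.
 Hence the terms of index $i>N$ contribute, in absolute value, at most
 \[
  \frac{C_\rho(\rho+2)}{\sqrt N}+\sum_{i>N}q_i
  +\Big(\sup_{i>N}\big|\ln q_i^{1/i}\big|\Big)\sum_{i>N}ix^n_i .
 \]
 The first two terms vanish as $N\to\infty$. In case 1 the supremum is bounded, and
 the last sum vanishes uniformly in $n$ by strong convergence. In case 2 the supremum
 tends to $0$, and the last sum is at most $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
 By Lemma~\ref{lem:entropy}, it remains to show that $h\ln Z_n\to0$. Define
 $w^n\in\Ec^n_\rho$ by taking $\lfloor q_i/h\rfloor$ clusters of each size $i$ and
 gathering the remaining particles, if any, into one more cluster. This is possible
 because $\|q\|\leq\rho$. Then $|w^n_i-q_i|\leq h$ for all $i$. In case 1 the masses
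 are equal, so $\|w^n-q\|=2\sum_ii(q_i-w^n_i)^+\to0$ by dominated convergence. In
 both cases Lemma~\ref{lem:entropy} applies to $w^n$ and gives
 \[
  0\geq h\ln Z_n\geq h\ln P^n(w^n)\longrightarrow-\Hc(q|q)=0 . \qedhere
 \]
\end{proof}

\section{Discussion}

Section~\ref{sec:conv} applies to any solution $c$, while the processes $c^n$ depend
only on their initial states. Every $\cin\in X^+$ of mass $\rho$ is a strong limit of
states in $\Ec^n_\rho$: round the components of index $i\geq2$ down to multiples of
$h$, and leave the other particles free. Two solutions with the same initial datum
are therefore limits of the same sequence, and the uniqueness theorem of \cite{LM}
follows.

No upper bound on the fragmentation rates is needed. Their size enters only through
$\beta_N$, which multiplies a term that vanishes as $n\to\infty$ for fixed $N$, and
through the series \eqref{eq:int}.

\end{document}
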